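\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MVol}{MVol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{mmt}{Theorem}
\newtheorem*{theou}{Theorem}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Minimal Volume of Amoebas of Linear Spaces in $(\C^*)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

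\begin{document}

\begin{abstract}
Let $V$ be a $k$-plane in general position in $(\C^*)^n$, with $n\geq 2k$. Its amoeba has finite $2k$-dimensional volume. Nisse conjectured that for $k=1$ this volume is at least of order $n\log n$, and asked for the growth rate of its infimum for $k\geq2$. We prove the conjecture with the optimal constant: the amoeba of every such line has area at least $\frac\pi2 n\log n$. For every $k$, we show that the infimum has order $(n\log n)^k$.
\end{abstract}

\maketitle

The \emph{amoeba} of a subvariety $V\subset(\C^*)^n$ is its image $\acal(V)\subset\R^n$ under the map $\Log(z)=(\log|z_1|,\dots,\log|z_n|)$ \cite{GKZ}. If $V$ has complex dimension $k\leq n/2$, then $\acal(V)$ is typically $2k$-dimensional. It is unbounded, but its tentacles are thin, and its $2k$-dimensional volume is finite \cite{PR,MN,Mi}.

The basic examples are linear spaces. They are the complements of arrangements of $n$ affine hyperplanes in $\C^k$, and the volume of the amoeba depends on the arrangement. In \cite{Ni}, Nisse computes this volume asymptotically for random lines, and in the limit for lines that degenerate along a tree. The smallest values he finds in the two regimes are both of order $n\log n$.

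He conjectures that every line in general position obeys a lower bound of this order, and leaves open the growth rate for $k\geq 2$ \cite[\S1.8 and \S41]{Ni}. We settle both questions. The origin of the logarithm is easiest to see in the following case.

\subsection{Example: a real line}\label{ss:example}
Take real numbers $q_1<\dots<q_n$ and the line $z\mapsto(z-q_1,\dots,z-q_n)$. Write $\log(z-q_i)=\rho_i+\ii\theta_i$. The map $\rho=(\rho_1,\dots,\rho_n)$ is injective on the upper half-plane $\HH$, and $\rho(\HH)$ is the amoeba up to a set of zero area. For $i<j$, the angles $(\theta_i,\theta_j)$ identify $\HH$ with the triangle $0<\theta_i<\theta_j<\pi$. As in \cite{Pa}, the Cauchy--Riemann equations give
\begin{equation}\label{e:pair}
\int_\HH d\rho_i\wedge d\rho_j=\int_\HH d\theta_i\wedge d\theta_j=\frac{\pi^2}{2},\qquad i<j.
\end{equation}
If $A$ is a real skew-symmetric matrix of operator norm at most $1$, then the form $\sum_{i<j}A_{ij}\,d\rho_i\wedge d\rho_j$ is bounded by the area element on any surface in $\R^n$. Hence
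\begin{equation}\label{e:calib}
\operatorname{Area}\acal(V)\geq\frac{\pi^2}{2}\sum_{i<j}A_{ij}.
\end{equation}
Hilbert's inequality allows the choice $A_{ij}=1/(\pi(j-i))$ for $i \neq j$. The right side then becomes $\frac\pi2n\log n+O(n)$.

Thus each point is paired with its $m$-th neighbor with weight about $1/m$, and the logarithm is a harmonic sum. For hyperplanes in $\C^k$ there is no fixed order, since the neighbors of a hyperplane change as we move along it. We will use matrices that depend on the point.

\subsection{Set-up and Summary of results}
Let $k\geq1$ and $n\geq2k$. Let $h_1,\dots,h_n$ be complex affine functions on $\C^k$, and put $h_0=1$. We assume \emph{general position}: any $k+1$ of $h_0,h_1,\dots,h_n$ are linearly independent. Set
\[ U=\{x\in\C^k : h_1(x)\cdots h_n(x)\neq0\},\qquad V=(h_1,\dots,h_n)(U)\subset(\C^*)^n. \]
We call $V$ a \emph{$k$-plane in general position}. Let $\Vol$ be the $2k$-dimensional Hausdorff measure on the Euclidean space $\R^n$, and define
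\[ v(k,n)=\inf\{\Vol\acal(V) : V\subset(\C^*)^n\text{ is a $k$-plane in general position}\}. \]
The bounds known so far leave a gap between $n^k$ and $n^{2k}$.

\begin{theou}[\cite{Ni}]
If $n>2k$, then almost every $k$-plane $V \subset (\C^*)^n$ satisfies
\[ \binom n{2k}^{1/2}\pi^{2k}\leq\Vol\acal(V)\leq\binom n{2k}\pi^{2k}. \]
\end{theou}

Our result closes this gap.

\begin{maintheo}
For each $k\geq1$ there are constants $c_k,C_k>0$ such that
\[ c_k\,(n\log n)^k\leq v(k,n)\leq C_k\,(n\log n)^k \]
for all large $n$. For lines, $v(1,n)\geq\frac\pi2n\log n$ for every $n\geq2$, and $v(1,n)\sim\frac\pi2n\log n$ as $n\to\infty$.
\end{maintheo}

\begin{remark}
The lower bound is uniform, however close the arrangement is to a degenerate one. It can fail for a degenerate arrangement. If half of the points $q_i$ equal $0$ and half equal $1$, then \eqref{e:pair} shows that the area is $\pi^2n/4$.
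\end{remark}

\begin{remark}
For $k\geq2$ we do not determine the optimal constant. We also do not decide whether real planes are the minimizers, which is a further question in \cite[\S41]{Ni}.
\end{remark}

\subsection{Sketch of Proof}
For a real line we improve the matrix in \eqref{e:calib}. For any other line, the area element is bounded below by half of $\sum|z-q_i|^{-2}-|\sum(z-q_i)^{-2}|$. Up to a constant, the second sum is the Beurling transform of a union of small discs, and the sharp area distortion theorem for quasiconformal maps controls its integral.

In higher dimension there are three steps.
\begin{enumerate}
\item We choose coordinates adapted to the arrangement. In these coordinates there are $k$ groups of $N\geq cn$ hyperplanes, and the $a$-th group is almost parallel to $\{x_a=0\}$.
\item To each hyperplane $\{h_i=0\}$ in a group we attach a potential $\varphi_i$. At a point $x$, it is the logarithm of a smoothed count of the $j$ in the group with $|h_j(x)|\lesssim|h_i(x)|$. The weights that occur in $d\varphi_i$ give a matrix of bounded norm, which replaces the Hilbert matrix.
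\item Choosing one hyperplane from each group gives a vertex of the arrangement. As we leave the vertex, the $k$ potentials increase from $0$ to $\log N$. A fixed point argument shows that they do so independently of each other. So each of the $N^k$ vertices contributes at least $c(\log N)^k$ to the volume.
\end{enumerate}
The upper bound comes from random planes.

\subsection{Related works}
Passare and Rullg\aa rd \cite{PR} bounded the area of the amoeba of a plane curve by $\pi^2$ times the area of its Newton polygon. Mikhalkin and Rullg\aa rd \cite{MR} showed that equality characterizes simple Harnack curves, up to translation. Finiteness of the volume in higher dimension is due to Madani and Nisse \cite{MN}, and Mikhalkin \cite{Mi} gave an upper bound by intersection numbers when $n=2k$. For generic linear spaces with $n=2k$, the volume counted with multiplicity is $\pi^{2k}$; see \cite{NP,Mi}.

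The closest work is \cite{Ni}. Besides the theorem quoted above, it proves that the area is asymptotic to $\frac\pi2n\log n$ in several models of random lines. It also proves a lower bound of order $n\log n$ for the limit of the area under degenerations along binary trees. Our Theorem \ref{t:random} is a version of the first of these results in all dimensions. The lower bounds in Theorems \ref{t:line} and \ref{t:lower}, valid for every arrangement in general position, are the main new points.

Theorem \ref{t:line} rests on two classical inequalities. One is the Montgomery--Vaughan form of Hilbert's inequality \cite{MV}. The other is the estimate of Eremenko and Hamilton \cite{EH}, which sharpens Astala's \cite{As}. Entropy estimates for disjoint discs are already central in \cite{As}. The adapted coordinates come from Forster's radial isotropic position \cite{Fo}, and the selection of groups is in the spirit of the same-type lemma of B\'ar\'any and Valtr \cite{BV}.

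\subsection{Outline}
Section \ref{s:volume} expresses the volume through a Jacobian. Section \ref{s:adapted} constructs the adapted coordinates and the potentials. Section \ref{s:main} states the three theorems that make up the Main Theorem. They are proved in Sections \ref{s:line}, \ref{s:lower} and \ref{s:random}.

\section{Volume and Multivolume}\label{s:volume}

\subsection{The area formula}
Put $\rho_i=\log|h_i|$ and $\rho=(\rho_1,\dots,\rho_n):U\to\R^n$, so that $\acal(V)=\rho(U)$. Let $\lambda$ denote Lebesgue measure. For an ordered $2k$-tuple $I$ of indices, define the function $J_I$ on $U$ by $\bigwedge_{i\in I}d\rho_i=J_I\,d\lambda$. By the Cauchy--Binet formula, the Jacobian of $\rho$ is
\[ J=\Big(\sum_{I\text{ increasing}}J_I^2\Big)^{1/2}. \]

\begin{definition}
The \emph{multivolume} of the amoeba is $\MVol(V)=\int_UJ\,d\lambda$.
\end{definition}

By the area formula \cite[3.2.3, 3.2.5]{Fe}, this is the volume of $\acal(V)$ with each point counted as often as it has preimages. Neither the volume nor the multivolume changes if we change affine coordinates on $\C^k$, or multiply the $h_i$ by nonzero constants.

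\begin{lemma}\label{l:mult}
We have $4^{-k}\MVol(V)\leq\Vol\acal(V)\leq\MVol(V)$.
\end{lemma}
\begin{proof}
The second inequality is immediate. For the first, we may assume that some $J_I$ is not identically zero. It is real analytic and $U$ is connected, so $U'=\{J_I\neq0\}$ has full measure. The points of a fiber of $\rho|_{U'}$ are nondegenerate solutions of the $2k$ real quadratic equations $|h_i|^2=\text{const}$, $i\in I$. By B\'ezout's theorem there are at most $4^k$ of them. Now apply the area formula on $U'$.
\end{proof}

\subsection{Testing the Jacobian against matrices}
The next lemma plays the role of \eqref{e:calib}. It is pointwise, so the matrices may depend on the point.

\begin{lemma}\label{l:test}
Let $B^1,\dots,B^k$ be $n\times n$ matrices with nonnegative entries and operator norm at most $K$. At every point of $U$,
\[ \sum_{i_1,j_1,\dots,i_k,j_k}B^1_{i_1j_1}\cdots B^k_{i_kj_k}\,|J_{(i_1,j_1,\dots,i_k,j_k)}|\leq(2kK)^kJ. \]
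\end{lemma}
\begin{proof}
If $J=0$ at the point, then all $J_I$ vanish there. Otherwise $g=\sum_id\rho_i^2$ is an inner product on the tangent space, with volume element $J\,d\lambda$. Let $\ell_i$ be the $g$-norm of the covector $d\rho_i$. Taking the trace of $g$ with respect to itself gives $\sum_i\ell_i^2=2k$. Hadamard's inequality gives $|J_I|\leq J\prod_{i\in I}\ell_i$. So the left side is at most
\[ J\prod_{a=1}^k\sum_{i,j}B^a_{ij}\ell_i\ell_j\leq(2kK)^kJ. \qedhere\]
\end{proof}

\section{Adapted Coordinates and Counting Potentials}\label{s:adapted}

\subsection{Coordinates adapted to an arrangement}
On $\C^k$ we use the norm $\|x\|=\max_a|x_a|$. A function that is $L$-Lipschitz for this norm is also $L$-Lipschitz for the Euclidean norm.

\begin{proposition}\label{p:adapted}
For $0<\epsilon<1$ there is $c=c(k,\epsilon)>0$ with the following property. Let $h_1,\dots,h_n$ be in general position, with $n\geq2k$. After a linear change of coordinates, and after multiplying the $h_i$ by nonzero constants, there are disjoint sets $G_1,\dots,G_k\subset\{1,\dots,n\}$ of a common size $N\geq cn$ such that
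\begin{equation}\label{e:adapted}
h_i-x_a\ \text{ is $\epsilon$-Lipschitz for all } i\in G_a.
\end{equation}
\end{proposition}
\begin{proof}
Let $v_i$ be the linear part of $h_i$, viewed as a vector in the Hermitian space $\C^k$. Any $k$ of the $v_i$ are independent.

(1) Following \cite{Fo}, we minimize $f(A)=\sum_i\log|Av_i|$ over $A\in SL_k(\C)$. The product of the $k$ smallest of the numbers $|Av_i|$ is at least the modulus of a $k\times k$ minor of $(v_1,\dots,v_n)$. So this product is bounded away from zero, uniformly in $A$, and then so is each of the other $n-k\geq1$ numbers. The largest one is at least a constant times $\|A\|$. Hence $f(A)\geq\log\|A\|-\text{const}$, and $f$ has a minimum, say at $A$.

Change coordinates and rescale so that the linear parts become the unit vectors $e_i=Av_i/|Av_i|$. Differentiating $f(e^{tH}A)$ at $t=0$ gives $\sum_i\langle He_i,e_i\rangle=0$ for each traceless Hermitian $H$. Thus
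\[ \sum_i|\langle e_i,w\rangle|^2=\frac nk\quad\text{for every unit vector }w. \]
Given a proper subspace $W$, we take $w\perp W$. It follows that at least $n/(2k)$ of the $e_i$ are at distance at least $(2k)^{-1/2}$ from $W$.

(2) Divide the unit sphere into $L=L(k,\eta)$ cells of diameter at most $\eta$. We choose sets $G_a$ and unit vectors $f_a$ inductively. Among the $e_i$ at distance at least $(2k)^{-1/2}$ from the span of $f_1,\dots,f_{a-1}$, some cell contains at least $N=\lceil n/(2kL)\rceil$. Let $G_a$ consist of $N$ of their indices, and let $f_a=e_i$ for some $i\in G_a$.

Then $|\det(f_1,\dots,f_k)|\geq(2k)^{-k/2}$. Take the linear forms $f_a$ as the new coordinates $x_a$. For $i\in G_a$, the function $h_i-x_a$ is $C\eta$-Lipschitz, where $C$ depends only on $k$. We put $\eta=\epsilon/C$. If $G_a$ and $G_b$ met for some $a\neq b$, then $x_a-x_b$ would be $2\epsilon$-Lipschitz. Its Lipschitz constant is $2$, so the groups are disjoint.
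\end{proof}

\subsection{Counting potentials}
We fix the cut-off function
\[ \psi(t)=\Big(\frac{2}{\max(t,2)}\Big)^4,\qquad t\geq0. \]

\begin{definition}\label{d:potential}
Let $(h_j)_{j\in G}$ be a family of $N$ complex numbers. For $i,j\in G$ with $h_i\neq0$, set
\[ t_{ij}=\frac{|h_j-h_i|}{|h_i|},\qquad M_i=\sum_{j\in G}\psi(t_{ij})\in[1,N]. \]
The \emph{counting potential} of $i$ is $\varphi_i=\log M_i$. Its \emph{weights} are
\[ w_{ij}=\begin{cases}\psi(t_{ij})/M_i & t_{ij}>2,\\ 0 & t_{ij}\leq2,\end{cases}\qquad w_i=\sum_{j\in G}w_{ij}. \]
\end{definition}

We will use repeatedly that
\begin{equation}\label{e:ratio}
1<|h_j/h_i|\leq\tfrac32t_{ij}\qquad\text{whenever }t_{ij}>2.
\end{equation}

\begin{lemma}\label{l:gradient}
Suppose that the $h_j$ are functions on an open subset of a Euclidean space, that $h_i$ has no zeros, and that $h_i$ and all the differences $h_j-h_i$ are $1$-Lipschitz. Then $\varphi_i$ is locally Lipschitz, and almost everywhere
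\[ |d\varphi_i|\leq\frac{6w_i}{|h_i|},\qquad|d\arg h_i|\leq\frac1{|h_i|}. \]
\end{lemma}
\begin{proof}
The function $\psi(t_{ij})$ is locally Lipschitz. It equals $1$ on $\{t_{ij}\leq2\}$, so its differential vanishes almost everywhere on that set. Hence $d\varphi_i=-4\sum_{j:\,t_{ij}>2}w_{ij}\,d\log t_{ij}$ almost everywhere. Where $t_{ij}>2$, we have
\[ |d\log t_{ij}|\leq\frac1{|h_j-h_i|}+\frac1{|h_i|}\leq\frac3{2|h_i|}. \]
This gives the first bound. The second follows from $|dh_i|\leq1$.
\end{proof}

\begin{proposition}\label{p:norm}
For any family of nonzero complex numbers $(h_j)_{j\in G}$, the matrix $B_{ij}=t_{ij}w_{ij}$ has operator norm at most $96$.
\end{proposition}
\begin{proof}
For $\mu\in\Z$ let $S_\mu=\{i:2^\mu\leq|h_i|<2^{\mu+1}\}$. The numbers $h_i$ with $i\in S_\mu$ are distributed among $16$ squares of side $2^\mu$. Two of them in the same square have $t_{ij}\leq2$. So $M_i$ is at least the number of indices of $S_\mu$ in the square of $h_i$, and
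\begin{equation}\label{e:sixteen}
\sum_{i\in S_\mu}\frac1{M_i}\leq16.
\end{equation}
Let $i\in S_\mu$ and $j\in S_{\mu+d}$, with $B_{ij}\neq0$. By \eqref{e:ratio} we have $d\geq0$ and $t_{ij}\geq2^d/3$. Therefore
\[ B_{ij}^2=\frac{16}{t_{ij}^2}\cdot\frac{\psi(t_{ij})}{M_i^2}\leq144\cdot4^{-d}\cdot\frac{\psi(t_{ij})}{M_i^2}. \]
Sum over $j$ and then use \eqref{e:sixteen}. This shows that the block $S_\mu\times S_{\mu+d}$ of $B$ has Hilbert--Schmidt norm at most $48\cdot2^{-d}$. For fixed $d$ these blocks occupy disjoint rows and disjoint columns, so their sum has operator norm at most $48\cdot2^{-d}$. It remains to sum over $d\geq0$.
\end{proof}

\section{Main Results}\label{s:main}

For lines, the lower bound holds with no error term.

\begin{mmt}\label{t:line}
For every $n\geq2$, every line $V\subset(\C^*)^n$ in general position satisfies
\[ \Vol\acal(V)\geq\frac\pi2\,n\log n. \]
\end{mmt}

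\begin{mmt}\label{t:lower}
For each $k\geq1$ there are $c_k>0$ and $n_k$ such that, for $n\geq n_k$, every $k$-plane $V\subset(\C^*)^n$ in general position satisfies
\[ \Vol\acal(V)\geq c_k\,(n\log n)^k. \]
\end{mmt}

Let $V_n$ be the random $k$-plane for which all coefficients of $h_1,\dots,h_n$ are independent standard complex Gaussians. It is almost surely in general position.

\begin{mmt}\label{t:random}
For each $k\geq1$, as $n\to\infty$,
\[ \frac{\Vol\acal(V_n)}{(n\log n)^k}\longrightarrow\frac1{k!}\Big(\frac\pi2\Big)^k\qquad\text{in }L^1. \]
\end{mmt}

Theorems \ref{t:line} and \ref{t:lower} are the lower bounds in the Main Theorem. Since $v(k,n)\leq\E\Vol\acal(V_n)$, Theorem \ref{t:random} gives the upper bounds.

\section{Lines: Proof of Theorem \ref{t:line}}\label{s:line}

We may take $h_i=z-q_i$, with distinct points $q_i\in\C$. There are two cases.

\subsection{Collinear points}
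After an affine change of $z$ we are in the situation of Section \ref{ss:example}. We use the following inequality.

\begin{theou}[\cite{MV}]
Let $\xi_1,\dots,\xi_n$ be real numbers whose mutual distances in $\R/\Z$ are at least $\eta>0$. Then for all $u\in\C^n$,
\[ \Big|\sum_{i\neq j}\frac{u_i\bar u_j}{\sin\pi(\xi_i-\xi_j)}\Big|\leq\frac1\eta\sum_i|u_i|^2. \]
\end{theou}

With $\xi_i=i/n$, it says that the skew-symmetric matrix with entries $A_{ij}=1/(n\sin(\pi(j-i)/n))$, $i\neq j$, has norm at most $1$. By \eqref{e:calib} and the symmetry $d\leftrightarrow n-d$,
\[ \Vol\acal(V)\geq\frac{\pi^2}2\sum_{d=1}^{n-1}\frac{n-d}{n\sin(\pi d/n)}=\frac\pi4\sum_{d=1}^{n-1}\frac{\pi}{\sin(\pi d/n)}. \]
For $0<s<1$ and $0<x<1$ we have $x^s+x^{1-s}\leq1+x$. Hence
\[ \frac\pi{\sin\pi s}=\int_0^1\frac{x^{s-1}+x^{-s}}{1+x}\,dx=\frac1s+\frac1{1-s}-\int_0^1\frac{x^s+x^{1-s}}{1+x}\,dx\geq\frac1s+\frac1{1-s}-1. \]
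Taking $s=d/n$, we get
\[ \Vol\acal(V)\geq\frac\pi2\,n\Big(\sum_{d=1}^{n-1}\frac1d-\frac{n-1}{2n}\Big)=\frac\pi2\,n\sum_{d=1}^{n-1}\frac12\Big(\frac1d+\frac1{d+1}\Big). \]
The last sum is at least $\log n$, by the convexity of $1/x$.

\subsection{Non-collinear points}
A point of the plane is determined by its distances to three non-collinear points. So $\rho$ is injective and $\Vol\acal(V)=\int J\,d\lambda$. Put
\[ S=\sum_i\frac1{|z-q_i|^2},\qquad Q=\sum_i\frac1{(z-q_i)^2}. \]
The form $\sum_id\rho_i^2=\frac12S|dz|^2+\frac12\Re(Q\,dz^2)$ has eigenvalues $\frac12(S\pm|Q|)$. Thus
\begin{equation}\label{e:SQ}
J=\tfrac12\sqrt{S^2-|Q|^2}\geq\tfrac12(S-|Q|).
\end{equation}
Let $Tf(z)=-\frac1\pi\,\mathrm{p.v.}\!\int f(w)(z-w)^{-2}\,d\lambda(w)$ be the Beurling transform.

\begin{theou}[\cite{EH}]
If $E$ is a measurable subset of a disc $D\subset\C$, then
\[ \int_{D\setminus E}|T\mathbf 1_E|\,d\lambda\leq\lambda(E)\log\frac{\lambda(D)}{\lambda(E)}. \]
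\end{theou}

Let $D=\{|z|<R\}$, and let $E$ be the union of the discs of radius $r$ around the $q_i$. We take $R$ large and $r$ small, so that these discs are disjoint and lie in $D$. By the mean value property, $T\mathbf 1_E=-r^2Q$ outside $\overline E$. Since $\lambda(E)=\pi nr^2$, the theorem gives
\[ \int_{D\setminus E}|Q|\,d\lambda\leq\pi n\log\frac{R^2}{nr^2}=2\pi n\log\frac Rr-\pi n\log n. \]
On the other hand, $\int_{D\setminus E}S\,d\lambda=2\pi n\log(R/r)+o(1)$ as $r\to0$ and $R\to\infty$. Subtracting and using \eqref{e:SQ}, we obtain $\int J\,d\lambda\geq\frac\pi2n\log n$. This proves Theorem \ref{t:line}. \qed

\section{Contribution of the Vertices: Proof of Theorem \ref{t:lower}}\label{s:lower}

Put $\delta=1/(2000k)$. We take $\epsilon=\epsilon(k)\leq\delta/4$ small enough for the proof of Proposition \ref{p:pointwise}, and we fix coordinates and groups $G_1,\dots,G_k$ as in Proposition \ref{p:adapted}. We assume that $n$ is so large that $N\geq2$. In this section, $c$ denotes positive constants that depend only on $k$.

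We apply Definition \ref{d:potential} to the values $(h_j(x))_{j\in G_a}$, for each group separately. In this way $t_{ij},\varphi_i,w_{ij},w_i$ become functions on $\{h_i\neq0\}$.

\begin{definition}
A pair $(i,j)$ of indices in the same group is \emph{transverse} at $x$ if the number $\zeta=(h_j(x)-h_i(x))/h_i(x)$ satisfies $|\Im\zeta|\geq\delta|\zeta|$. We write $w_i^+(x)$ for the sum of $w_{ij}(x)$ over those $j$ for which $(i,j)$ is transverse at $x$.
\end{definition}

For $\mathbf i=(i_1,\dots,i_k)\in G_1\times\dots\times G_k$, define the density
\[ D_{\mathbf i}=\prod_{a=1}^k\frac{w^+_{i_a}}{|h_{i_a}|^2}. \]
Propositions \ref{p:pointwise} and \ref{p:vertex} below give $\MVol(V)\geq c(N\log N)^k$. Since $N\geq cn$, Theorem \ref{t:lower} then follows from Lemma \ref{l:mult}.

\subsection{A pointwise bound}

\begin{proposition}\label{p:pointwise}
If $\epsilon$ is small enough in terms of $k$, then $J\geq c\sum_{\mathbf i}D_{\mathbf i}$ on $U$.
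\end{proposition}
\begin{proof}
Fix $x\in U$. Consider a tuple $I=(i_1,j_1,\dots,i_k,j_k)$ in which each $(i_a,j_a)$ is a transverse pair in $G_a$ with $t_{i_aj_a}>2$. For $i\in G_a$, by \eqref{e:adapted},
\[ |h_i|\,d\rho_i=\Re(e^{-\ii\arg h_i}dh_i)=\Re(e^{-\ii\arg h_i}dx_a)+O(\epsilon). \]
Taking the wedge product over $i \in I$, we find
\[ |J_I|\prod_a|h_{i_a}h_{j_a}|=\prod_a|\sin\arg(h_{j_a}/h_{i_a})|+O_k(\epsilon). \]
Each sine has the form $|\Im\zeta|/|1+\zeta|$, with $|\zeta|>2$ and $|\Im\zeta|\geq\delta|\zeta|$, so it is at least $2\delta/3$. We choose $\epsilon$ so that the error term is at most $\frac12(2\delta/3)^k$. Then \eqref{e:ratio} gives
\[ |J_I|\geq c\prod_a\frac1{t_{i_aj_a}|h_{i_a}|^2}. \]
Let $B^a$ be the matrix $(t_{ij}w_{ij})_{i,j\in G_a}$, extended by zero. By Proposition \ref{p:norm}, Lemma \ref{l:test} applies with $K=96$. Keeping only the tuples $I$ considered above, we obtain
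\[ (192k)^kJ\geq c\sum_I\prod_a\frac{w_{i_aj_a}}{|h_{i_a}|^2}=c\sum_{\mathbf i}D_{\mathbf i}. \qedhere\]
\end{proof}

\subsection{Prescribing the potentials}
Fix $\mathbf i$, and use the affine coordinates $y_a=h_{i_a}(x)$, centered at the corresponding vertex. By \eqref{e:adapted}, both $x\mapsto y$ and its inverse are $2$-Lipschitz. So $d\lambda(y)\leq4^kd\lambda(x)$, and the functions
\[ u_j=h_j-h_{i_a},\qquad j\in G_a, \]
are $\delta$-Lipschitz in $y$. Consider the cylinder $P=(0,\log N)\times\R/2\pi\Z$, of area $|P|=2\pi\log N$, and the locally Lipschitz maps
\[ F_a=(\varphi_{i_a},\arg y_a):\{y_a\neq0\}\to\R\times\R/2\pi\Z. \]
We will construct a right inverse of $F=(F_1,\dots,F_k)$ over almost all of $P^k$.

For $y\in\C^k$ and $0<s<\log N$, let
\[ R_a(y,s)=\inf\Big\{r>0:\sum_{j\in G_a}\psi(|u_j(y)|/r)\geq e^s\Big\}. \]
The sum is continuous and nondecreasing in $r$. It equals $N$ for large $r$, and it tends to $\#\{j:u_j(y)=0\}$ as $r\to0$. Hence $R_a$ is finite, and
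\begin{enumerate}
\item[(a)] if $R_a(y,s)>0$, the sum equals $e^s$ at $r=R_a(y,s)$;
\item[(b)] if $R_a(y,s)=0$, then $u_j(y)=0$ for some $j\in G_a\setminus\{i_a\}$.
\end{enumerate}

\begin{lemma}\label{l:lip}
The function $R_a(\cdot,s)$ is $\delta/2$-Lipschitz.
\end{lemma}
\begin{proof}
Let $\eta=\delta\|y-y'\|/2$. For every $r>0$,
\[ \frac{|u_j(y')|}{r+\eta}\leq\frac{|u_j(y)|+2\eta}{r+\eta}\leq\max\Big(\frac{|u_j(y)|}r,2\Big). \]
So $\psi(|u_j(y')|/(r+\eta))\geq\psi(|u_j(y)|/r)$. This gives $R_a(y',s)\leq R_a(y,s)+\eta$.
\end{proof}

Let $p=(p_1,\dots,p_k)\in P^k$, with $p_a=(s_a,\theta_a)$. By Lemma \ref{l:lip} and the contraction principle, the system
\begin{equation}\label{e:fixed}
y_a=R_a(y,s_a)\,e^{\ii\theta_a},\qquad a=1,\dots,k,
\end{equation}
has a unique solution $Y(p)\in\C^k$. The map $Y$ is Borel, being a pointwise limit of iterates of Borel maps. By (a),
\begin{equation}\label{e:inverse}
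F_a(Y(p))=p_a\qquad\text{whenever }Y_a(p)\neq0.
\end{equation}

\begin{lemma}\label{l:nonzero}
For almost every $p\in P^k$, all coordinates of $Y(p)$ are nonzero.
\end{lemma}
\begin{proof}
Suppose that $Z=\{a:Y_a(p)=0\}$ is nonempty. By (b), the point $Y(p)$ lies on two hyperplanes of the group $G_a$ for each $a\in Z$. General position then forces $2|Z|\leq k$, and puts $Y(p)$ in one of finitely many affine subspaces $\Lambda$ of real dimension $2k-4|Z|$. By \eqref{e:inverse}, the point $(p_b)_{b\notin Z}$ is in the image of an open subset of $\Lambda$ under the locally Lipschitz map $(F_b)_{b\notin Z}$. The target has the larger dimension $2k-2|Z|$, so this image is a null set.
\end{proof}

\subsection{Most pairs are transverse}
On $\{y_a\neq0\}$, let $\beta_a=1-w_{i_a}^+/w_{i_a}$ be the proportion of the weight carried by non-transverse pairs. We set $\beta_a=0$ where $w_{i_a}=0$ or $y_a=0$.

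\begin{proposition}\label{p:bad}
For each $a$, we have $\int_{P^k}\beta_a(Y(p))\,dp\leq400\,\delta\,|P|^k$.
\end{proposition}
\begin{proof}
Fix all $p_b$ with $b\neq a$. It suffices to bound the integral over $p_a$ by $400\,\delta|P|$. We write $i=i_a$.

(1) \emph{Reduction to one variable.} For $z\in\C$, let $\Gamma(z)$ be the unique point $y$ that has $y_a=z$ and satisfies the equations of \eqref{e:fixed} with index $b\neq a$. It exists by the contraction principle. For $b\neq a$, Lemma \ref{l:lip} gives $|\Gamma_b(z)-\Gamma_b(z')|\leq\frac\delta2\|\Gamma(z)-\Gamma(z')\|$. Hence $\|\Gamma(z)-\Gamma(z')\|=|z-z'|$. By uniqueness, $Y(p)=\Gamma(Y_a(p))$.

We now regard $u_j,t_{ij},w_{ij}$ as functions of $z$ through $\Gamma$. The $u_j$ remain $\delta$-Lipschitz. By Lemma \ref{l:gradient}, the Jacobian of $F_a\circ\Gamma$ is at most $6w_i/|z|^2$. So \eqref{e:inverse} and the area formula give
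\begin{equation}\label{e:badint}
\int_P\beta_a(Y(p))\,dp_a\leq6\sum_{j\in G_a}\int_{X_j}w_{ij}\,\frac{d\lambda(z)}{|z|^2},
\end{equation}
where $X_j$ is the set of $z\neq0$ at which $t_{ij}>2$ and $(i,j)$ is not transverse.

(2) \emph{Freezing the configuration.} Write $z=re^{\ii\theta}$, and set
\[ \gamma_j=u_j(\Gamma(0)),\qquad\tau_j=\frac{2|\gamma_j|}r,\qquad m(r)=\sum_{j\in G_a}\psi(\tau_j)\in[1,N]. \]
Since $|u_j-\gamma_j|\leq\delta r$, we have $|t_{ij}-\tau_j/2|\leq1$. It follows that
\[ \max(t_{ij},2)\leq\max(\tau_j,2)\leq3\max(t_{ij},2), \]
so $\psi(\tau_j)\leq\psi(t_{ij})\leq81\psi(\tau_j)$. Also, $t_{ij}>2$ implies $\tau_j>2$. Therefore
\begin{equation}\label{e:freeze}
w_{ij}\leq81\,\omega_j(r),\qquad\text{where }\ \omega_j(r)=\frac{\psi(\tau_j)}{m(r)}\,\mathbf 1_{\{\tau_j>2\}}.
\end{equation}
The functions $\omega_j$ do not depend on $\theta$. They satisfy $r\frac{d}{dr}\log m=4\sum_j\omega_j$ for all but finitely many $r$, so
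\begin{equation}\label{e:telescope}
\int_0^\infty\sum_j\omega_j(r)\,\frac{dr}r\leq\frac14\log N.
\end{equation}

(3) \emph{The angles.} If $z\in X_j$, then $|\gamma_j|>r$ and $|u_j|\leq2|\gamma_j|$. Since the pair is not transverse,
\[ |\Im(\gamma_je^{-\ii\theta})|\leq\delta|u_j|+\delta r\leq3\delta|\gamma_j|. \]
This confines $\theta$ to a set of measure $4\arcsin(3\delta)\leq6\pi\delta$. By \eqref{e:freeze} and \eqref{e:telescope}, the right side of \eqref{e:badint} is at most
\[ 6\cdot81\cdot6\pi\delta\cdot\tfrac14\log N\leq400\,\delta|P|. \qedhere\]
\end{proof}

\subsection{The contribution of one vertex}

\begin{proposition}\label{p:vertex}
For every $\mathbf i$, we have $\int_UD_{\mathbf i}\,d\lambda\geq c(\log N)^k$.
\end{proposition}
\begin{proof}
Let $X$ be the set of $y\in(\C^*)^k$ at which $\beta_a\leq1/2$ for all $a$. By Proposition \ref{p:bad} and the choice of $\delta$, the mean of $\sum_a\beta_a(Y(p))$ over $P^k$ is at most $1/5$. By Markov's inequality and Lemma \ref{l:nonzero}, we have $Y(p)\in X$ on at least half of $P^k$. By \eqref{e:inverse}, all these $p$ belong to $F(X)$.

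Lemma \ref{l:gradient} and Hadamard's inequality bound the Jacobian of $F$ by $6^k\prod_aw_{i_a}/|y_a|^2$. On $X$ we have $w_{i_a}\leq2w_{i_a}^+$. The area formula now gives
\[ \tfrac12(2\pi\log N)^k\leq\int_X|\det dF|\,d\lambda(y)\leq12^k\int_XD_{\mathbf i}\,d\lambda(y)\leq48^k\int_UD_{\mathbf i}\,d\lambda(x). \qedhere\]
\end{proof}

This completes the proof of Theorem \ref{t:lower}.

\section{Random Planes: Proof of Theorem \ref{t:random}}\label{s:random}

Write $h_i(x)=\hat h_i(1,x)$, with linear forms $\hat h_i$ on $\C^{k+1}$. If $n\geq(k+1)^2$, the forms $|\hat h_1|^2,\dots,|\hat h_n|^2$ almost surely span the space of Hermitian forms. Then $\rho(x)$ determines $x$, and $\Vol\acal(V_n)=\MVol(V_n)$.

Give $\PP^k$ the Fubini--Study metric for which $S^{2k+1}\to\PP^k$ is a Riemannian submersion. Its volume is $\pi^k/k!$. The multivolume is the integral of $\|\Lambda^{2k}d\rho\|$ over $\PP^k$, where $\|\cdot\|$ now denotes the Hilbert--Schmidt norm. All implied constants below depend only on $k$.

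\subsection{Truncation}
Fix a unit vector $e\in\C^{k+1}$ with $\hat h_0(e)\neq0$. On the tangent space $e^\perp\cong\R^{2k}$ we have
\[ d\rho_i=b_i-b_0,\qquad b_i(v)=\Re\frac{\hat h_i(v)}{\hat h_i(e)}. \]
The covector $b_0$ is not random, and $|b_0|\leq1/|\hat h_0(e)|$ is integrable over $\PP^k$. The covectors $b_1,\dots,b_n$ are independent. Each is distributed as $\xi/\eta$, for independent standard Gaussians $\xi\in\C^k$ and $\eta\in\C$. This law does not depend on $e$, it is invariant under rotations of $\R^{2k}$, and
\[ \Pr(|b_i|^2>t)=1-(1+1/t)^{-k}=k/t+O(t^{-2}). \]
Let $b_i'=b_i\mathbf 1_{\{|b_i|^2\leq n\}}$ and $b_i''=b_i-b_i'$. Integrating the tail, we find
\begin{equation}\label{e:moments}
\E|b_i'|^2=k\log n+O(1),\qquad\E|b_i'|^4=O(n),\qquad\E|b_i''|=O(n^{-1/2}).
\end{equation}
Let $b':\R^{2k}\to\R^n$ be the map with components $b_i'$. By Hadamard's inequality and independence,
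\begin{equation}\label{e:minors}
\E\|\Lambda^rb'\|^2\leq(n\,\E|b_1'|^2)^r=O((n\log n)^r),\qquad0\leq r\leq2k.
\end{equation}
The same bound holds if some components of $b'$ are replaced by zero.

\begin{lemma}\label{l:trunc}
We have
\[ \E\big|\,\|\Lambda^{2k}d\rho\|-\|\Lambda^{2k}b'\|\,\big|=O\big((1+|b_0|)\,n^k(\log n)^{k-1/2}\big). \]
\end{lemma}
\begin{proof}
The difference $d\rho-b'$ is a sum of maps $L_0,\dots,L_n$ of rank at most one, with $\|L_0\|=\sqrt n\,|b_0|$ and $\|L_i\|=|b_i''|$ for $i\geq1$. Each $L_i$ occurs at most once in each term of the expansion of the exterior power. Hence
\[ \|\Lambda^{2k}d\rho-\Lambda^{2k}b'\|\leq\sum_{\substack{T\subset\{0,\dots,n\}\\1\leq|T|\leq2k}}\|\Lambda^{2k-|T|}b'\|\prod_{i\in T}\|L_i\|. \]
If $b_i''\neq0$ then $b_i'=0$. So in the term indexed by $T$ we may replace the components $b_i'$, $i\in T\setminus\{0\}$, by zero, after which the factors are independent. By \eqref{e:moments}, $\sum_i\E\|L_i\|=O((1+|b_0|)\sqrt n)$, and $|b_0|$ occurs at most once in each product. By \eqref{e:minors}, the terms with $|T|=q$ have total expectation $O((1+|b_0|)n^{q/2}(n\log n)^{k-q/2})$. Now sum over $1\leq q\leq2k$.
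\end{proof}

\subsection{The limit}
We have $\|\Lambda^{2k}b'\|^2=\det\Sigma$, where $\Sigma=\sum_ib_i'\otimes b_i'$. By rotation invariance and \eqref{e:moments}, the mean of $\Sigma$ is $\frac12n(\log n+O(1))$ times the identity, and its entries have variance $O(n^2)$. By Chebyshev's inequality,
\[ \frac{\|\Lambda^{2k}b'\|}{(n\log n)^k}\longrightarrow2^{-k}\quad\text{in probability}. \]
These variables are bounded in $L^2$ by \eqref{e:minors}, so they also converge in $L^1$. Their law does not depend on $e$. With Lemma \ref{l:trunc}, we conclude that
\[ \E\,\Big|\frac{\|\Lambda^{2k}d\rho\|}{(n\log n)^k}-2^{-k}\Big|\leq o(1)\,(1+|b_0|), \]
where $o(1)$ is uniform in $e$. Integration over $\PP^k$ proves Theorem \ref{t:random}. \qed

\end{document}
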